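\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ml}{\mathcal{M}_\ell}
\newcommand{\Mr}{\mathcal{M}_r}
\newcommand{\Al}{\mathcal{A}_\ell}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes_h}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Haagerup Tensor Products and Intersections of Balls]{One-Sided $M$-Ideals and Multipliers:\\ Haagerup Tensor Products and Intersections of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the left adjointable multipliers and the right $M$-ideals of the Haagerup tensor product of two arbitrary operator spaces, and we decide exactly when all of its left multipliers come from the first factor. We also characterize one-sided $M$-ideals by an intersection property of balls, which solves a problem of Blecher and Zarikian. In contrast to the Banach space case, two balls are enough.
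\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Alfsen and Effros \cite{AE} introduced $M$-ideals and showed that they can be recognized by the way they meet finite families of balls. The one-sided $M$-ideals of an operator space $X$ are due to Blecher, Effros and Zarikian \cite{BEZ}. They are governed by the algebras $\Ml(X)$ and $\Al(X)$ of left multipliers and left adjointable multipliers from \cite{Shilov}. In \cite{BZ}, Blecher and Zarikian studied how these objects behave under the standard constructions. We extend their theorem on Haagerup tensor products to all operator spaces, and we solve the problem which they placed first among those left open.

The theorem in question, \cite[Theorem 5.8.3]{BZ}, says that $\Al(\mathcal A\ot\mathcal B)\cong\mathcal A$ for unital $C^*$-algebras $\mathcal A,\mathcal B\neq\C$. Almus, Blecher and Sharma \cite[Section 6]{ABS} extended it to approximately unital operator algebras, with a hypothesis on the diagonal, and studied the one-sided $M$-ideals of such products. These arguments use the Hermitian elements of the Banach algebra $\mathcal A\ot\mathcal B$, and so need a product on both factors. Some restriction is unavoidable, because $\Al(C_n\ot Y)=M_n(\Al(Y))$. We show that this is the only obstruction. Every operator space splits canonically as $X=X_c\oplus X_0$, where $X_c$ is a Hilbert column space (usually zero). For all nonzero $X$ and $Y$ we prove that
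\[
\Al(X\ot Y)=\Al(X_c\ot Y)\oplus\bigl(\Al(X_0)\otimes\Id_Y\bigr).
\]
The right $M$-ideals of $X\ot Y$ are exactly the spaces $J_c\oplus(J_0\ot Y)$, where $J_c$ and $J_0$ are right $M$-ideals of $X_c\ot Y$ and $X_0$. We also find a necessary and sufficient condition for $\Ml(X\ot Y)=\Ml(X)\otimes\Id_Y$. It holds for every $Y$ if, for instance, $X$ is a unital operator space of dimension at least two.

The open problem \cite[Section 8]{BZ} asks for a description of one-sided $M$-ideals and summands by intersection properties of balls. We prove that a closed subspace $J$ of $X$ is a right $M$-ideal if and only if
\[
\inf_{y\in M_n(J)}\ \max_{\pm}\ \|x-y\pm j\|\ \le\ \left\|\begin{bmatrix}x\\ j\end{bmatrix}\right\|
\qquad(n\in\mathbb N,\ x\in M_n(X),\ j\in M_n(J)).
\]
The form of this condition is borrowed from Lima's restricted ball properties \cite{Lima}. Classical $M$-ideals need three balls, and two do not suffice (see \cite[Section I.2]{HWW}). Here two balls do suffice, and one ball gives no condition. As a by-product, the three-ball test for the complete $M$-ideals of Effros and Ruan \cite{ER} also reduces to two balls. A paper of Zarikian on local characterizations is announced in \cite{BZ}; we have not seen it.

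Section 2 lists the known facts that we use. Section 3 treats balls. In Section 4 we introduce column vectors and column functionals, which account for all the exceptional behavior of tensor products. Section 5 contains the tensor product theorems, and Section 6 mentions what remains. Two standard Banach space lemmas are proved in the Appendix.

All spaces are complex and complete. Linear maps act on matrices entry by entry. If $x$ and $w$ are matrices with the same number of columns, then $[x;w]$ denotes $x$ placed above $w$. We write $xI_k$ for the diagonal matrix with $x$ repeated $k$ times. A \emph{normalized pair} for $Y$ is a pair $(y,\psi)\in Y\times Y^*$ with $\|y\|=\|\psi\|=\psi(y)=1$. References to \cite{BZ} follow the numbering of the arXiv version.

\section{Preliminaries}

\subsection{Multipliers and $M$-Ideals}\label{mult}

The facts in this subsection are in \cite[Sections 2 and 5.2--5.4]{BZ}. A linear map $T$ on $X$ lies in the unit ball of $\Ml(X)$ if and only if
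\begin{equation}\label{BEZ}
\|[Tx;w]\|\le\|[x;w]\|
\end{equation}
for all matrices $x,w$ over $X$ \cite[Theorem 4.6]{BEZ}. The space $\Ml(X)$ is a unital operator algebra, with $M_n(\Ml(X))=\Ml(C_n(X))$. Its diagonal is the $C^*$-algebra $\Al(X)$, so the selfadjoint elements of $\Al(X)$ are the Hermitian elements of $\Ml(X)$. Left multipliers commute with right multipliers.

Suppose that $\alpha:X'\to X$ and $\beta:X\to X'$ are complete contractions with $\beta\alpha=\Id$. By \eqref{BEZ}, the \emph{compression} $T\mapsto\beta T\alpha$ is a unital contraction from $\Ml(X)$ to $\Ml(X')$. Hence it maps $\Al(X)_{sa}$ into $\Al(X')_{sa}$.

The left $M$-projections on $X$ are the orthogonal projections in $\Al(X)$. Equivalently, they are the idempotents $P$ with $\|x\|=\|[Px;x-Px]\|$ for all matrices $x$. Such a $P$ is determined by its range, which is called a right $M$-summand, and it satisfies $\|Px+w-Pw\|\le\|[x;w]\|$. A closed subspace $J$ is a right $M$-ideal if $J^{\perp\perp}$ is a right $M$-summand of $X^{**}$. A right $M$-ideal of $X$ is a right $M$-ideal of every intermediate closed subspace, and a closed span of right $M$-ideals is a right $M$-ideal. The map $T\mapsto T^{**}$ is a $*$-homomorphism from $\Al(X)$ into $\Al(X^{**})$, and all elements of $\Al(X^{**})$ are weak-* continuous.

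\subsection{The Ternary Envelope}

We regard $X$ as a subspace of its ternary envelope $\T(X)$, represented nondegenerately on Hilbert spaces, and we write $\langle x,w\rangle=x^*w$; see \cite{Ham} or \cite[Section 8.3]{BLM}. The ternary ring generated by any completely isometric copy of $X$ has $\T(X)$ as a canonical quotient. The envelope is \emph{essential}: a complete contraction on $\T(X)$ which is completely isometric on $X$ is completely isometric. Left multipliers of $X$ extend to right module maps on $\T(X)$, and $\langle Tx,w\rangle=\langle x,T^\star w\rangle$ for $T\in\Al(X)$. An idempotent whose range and kernel are orthogonal for $\langle\cdot,\cdot\rangle$ is a left $M$-projection \cite[Section 3.4]{BZ}.

\subsection{The Haagerup Tensor Product}

We use the following facts from \cite[Section 1.5]{BLM}. A matrix $z$ over the algebraic tensor product $X\otimes Y$ has norm $\inf\|x\|\|y\|$, taken over all factorizations $z=x\odot y=[\sum_k x_{ik}\otimes y_{kj}]$. The tensor product is injective, $C_I\ot Y=C_I(Y)$, and the functionals $f\otimes\psi$ separate points. The product of two operator-valued complete contractions on $X$ and $Y$ is completely contractive on $X\ot Y$. Every contractive functional on $X\ot Y$ is such a product, with the factors taking values in $B(H,\C)$ and $B(\C,H)$. If $F$ is finite-dimensional, then $(X\ot F)^{**}=X^{**}\ot F$.

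The map $S\mapsto S\otimes\Id_Y$ embeds $\Ml(X)$ isometrically in $\Ml(X\ot Y)$, and restricts to a $*$-homomorphism on $\Al(X)$ \cite[Proposition 5.8.1]{BZ}. Applying this to $C_n(X)$ shows that the embedding is completely isometric. If $J$ is a right $M$-ideal of $X$, then $J\ot Y$ is a right $M$-ideal of $X\ot Y$ \cite[Theorem 5.6.1]{BZ}.

\section{Intersections of Balls}

\subsection{The Two-Ball Theorem}

\begin{theorem}\label{ball}
For a closed subspace $J$ of an operator space $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $J$ is a right $M$-ideal of $X$.
\item[(ii)] Whenever $x,a_1,\dots,a_k\in M_n(X)$, $j_1,\dots,j_k\in M_n(J)$, and
\[
r_i>\|[x-a_i\,;\,j_i-a_i]\|\qquad(1\le i\le k),
\]
the open balls with centers $a_i$ and radii $r_i$ have a common point in $M_n(J)$.
\item[(iii)] Whenever $x\in M_n(X)$, $j\in M_n(J)$ and $\varepsilon>0$, there is a $y\in M_n(J)$ such that $\|x-y\pm j\|\le\|[x;j]\|+\varepsilon$ for both signs.
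\end{enumerate}
\end{theorem}

For (i) $\Rightarrow$ (ii), let $P$ be the left $M$-projection onto $J^{\perp\perp}$. Then
\[
Px-a_i=P(x-a_i)+(\Id-P)(j_i-a_i)
\]
has norm less than $r_i$, and Lemma \ref{dist} applies. Condition (iii) is the case of (ii) with the two centers $x\pm j$ and the two points $\pm j$. The substance of the theorem is (iii) $\Rightarrow$ (i). Note that (iii) passes to rectangular matrices, by adding zero rows or columns and compressing $y$.

\subsection{Hyperplanes}

In the classical theory, the third ball is what makes Hahn--Banach extension linear. We obtain linearity from columns instead.

\begin{proposition}\label{hyper}
Let $L$ be a closed hyperplane in an operator space $W$, and let $h\in L^\perp$ have norm one. Suppose that for all $k$, $x\in C_k(W)$, $j\in C_k(L)$ and $\varepsilon>0$, there is a $y\in C_k(L)$ with $\|x-y\pm j\|\le\|[x;j]\|+\varepsilon$. Then every $f\in L^*$ has a unique norm-preserving extension $\tilde f\in W^*$. The map $f\mapsto\tilde f$ is linear, and
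\begin{equation}\label{K}
|f(j)+d\,h(x)|\le\|\tilde f+dh\|\,\|[j;x]\|\qquad(j\in L,\ x\in W,\ d\in\C).
\end{equation}
\end{proposition}

\begin{proof}
View a tuple $F=(F_1,\dots,F_k)$ in $W^*$ as a functional on $C_k(W)$, and put $N(F)=\|F\|^2$. This number does not change if we append zeros to $F$ or multiply $F$ by a scalar unitary matrix. Since $\|[x;x']\|^2\le\|x\|^2+\|x'\|^2$, concatenation satisfies
\begin{equation}\label{super}
N(F,F')\ge N(F)+N(F').
\end{equation}
For $e\in\C^k$ we write $eh=(e_1h,\dots,e_kh)$, and $|e|$ is the Euclidean norm. Tuples of different lengths are added after appending zeros.

Fix $f_1,f_2\in L^*$, with arbitrary extensions $g_1,g_2\in W^*$. For $s,r>0$ and $v\in\C^2$, set
\[
G(s,v)=\bigl(g_1+v_1h,\ \sqrt s\,(g_2+v_2h)\bigr),\qquad
q(s,r)=\min_{v}N\bigl(G(s,v),\sqrt r\,h\bigr).
\]
By the Hahn--Banach theorem,
\begin{equation}\label{q}
\sqrt{q(s,r)}=\sup\bigl|f_1(j_1)+\sqrt s\,f_2(j_2)+\sqrt r\,h(x)\bigr|,
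\end{equation}
the supremum taken over $j_1,j_2\in L$ and $x\in W$ with $\|[j_1;j_2;x]\|\le1$. In particular, $q$ is continuous.

\emph{Step 1. If $v$ is a minimizer at $(s,r)$, $k\ge2$, and $e\in\C^k$ satisfies $|e|^2\le r$, then}
\begin{equation}\label{flat}
N\bigl(G(s,v)+eh\bigr)\le q(s,r)-(r-|e|^2),\quad\text{\emph{with equality if }}|e|^2=r.
\end{equation}
First let $|e|^2=r$, and write $G=G(s,v)$, $H=eh$ and $q=q(s,r)$. For $j,y\in C_k(L)$ and $x\in C_k(W)$,
\[
2\bigl(G(j)+H(x)\bigr)=(G+H)(x-y+j)-(G-H)(x-y-j).
\]
Choose $y$ by the hypothesis, and take the supremum over $\|[j;x]\|\le1$. A unitary carries $H$ to $(\sqrt r\,h,0,\dots,0)$, so \eqref{q} gives $2\sqrt q\le\|G+H\|+\|G-H\|$. On the other hand, \eqref{super} and unitary invariance give
\[
\|G+H\|^2+\|G-H\|^2\le N(G+H,G-H)=2N(G,H)=2q.
\]
These two inequalities force $\|G+H\|^2=q$. If $|e|^2<r$, append the entry $(r-|e|^2)^{1/2}$ to $e$ and use \eqref{super}.

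\emph{Step 2. The minimizer $v=v(s,r)$ is unique and continuous in $(s,r)$.} For $e\in\C^2$ with $|e|^2\le r$, unitary invariance, \eqref{super} and the equality in \eqref{flat} give
\[
N\bigl(G(s,v)+eh,\sqrt r\,h\bigr)=N\bigl(G(s,v)+eh,\sqrt{r-|e|^2}\,h,|e|h\bigr)\ge q(s,r)+|e|^2 .
\]
So $v$ is a strict local minimizer of a convex function, and is therefore unique. The function being minimized is jointly continuous, and it tends to infinity with $|v|$, locally uniformly in $(s,r)$. Continuity follows by compactness.

\emph{Step 3. The minimizer is constant.} Let $p=(s,r)$ and $p'=(s',r')$ have midpoint $\bar p=(\bar s,\bar r)$, and put $\bar v=v(\bar p)$. Define $E,E'\in\C^2$ by
\[
G(s,v(p))=G(s,\bar v)+Eh,\qquad G(s',v(p'))=G(s',\bar v)+E'h.
\]
Suppose that $|E|\le\sqrt r$ and $|E'|\le\sqrt{r'}$. Choose $d\in\C^2$ with $|d|=\sqrt r$ and $|E+d|=\sqrt r-|E|$, and choose $d'$ similarly. By Step 1,
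\[
A=G(s,\bar v)+(E+d)h\quad\text{and}\quad A'=G(s',\bar v)+(E'+d')h
\]
satisfy $N(A)=q(p)$ and $N(A')=q(p')$. There is a $4\times4$ unitary carrying $(G(s,\bar v),G(s',\bar v))$ to $\sqrt2\,(G(\bar s,\bar v),0,0)$. It carries $(A,A')$ to $\sqrt2\,(G(\bar s,\bar v)+eh)$, where
\[
2|e|^2=(\sqrt r-|E|)^2+(\sqrt{r'}-|E'|)^2\le2\bar r-\sqrt r\,|E|-\sqrt{r'}\,|E'| .
\]
Now \eqref{super}, and \eqref{flat} at $\bar p$, yield
\begin{equation}\label{second}
\sqrt r\,|E|+\sqrt{r'}\,|E'|\le2q(\bar p)-q(p)-q(p').
\end{equation}

Divide a compact segment in the open quadrant into $m$ equal parts by points $p_0,\dots,p_m$. For large $m$, uniform continuity of $v$ shows that \eqref{second} applies to any three consecutive points. Hence there is a $c>0$, depending only on the segment, with
\[
c\,|v(p_{i+1})-v(p_i)|\le2q(p_i)-q(p_{i-1})-q(p_{i+1})\qquad(0<i<m).
\]
The right sides telescope, so
\[
c\,|v(p_m)-v(p_1)|\le\bigl(q(p_1)-q(p_0)\bigr)-\bigl(q(p_m)-q(p_{m-1})\bigr).
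\]
Let $m\to\infty$. Since $q$ and $v$ are continuous, $v$ takes the same value at both ends of the segment.

\emph{Step 4.} Put $\gamma_i=g_i+v_ih$, where $v$ is the constant minimizer. By \eqref{flat}, $N(\gamma_1+dh,\sqrt s\,\gamma_2)=q(s,|d|^2)$ for all $s>0$ and $d\in\C\setminus\{0\}$. Letting $s\to0$ in \eqref{q}, we obtain
\[
\|\gamma_1+dh\|=\sup\{|f_1(j)+d\,h(x)|:j\in L,\ x\in W,\ \|[j;x]\|\le1\}.
\]
By continuity this holds for $d=0$ too. The right side is at least $(\|f_1\|^2+|d|^2)^{1/2}$, with equality when $d=0$. Thus $\gamma_1$ is the unique norm-preserving extension of $f_1$, and \eqref{K} holds.

Finally, $(\gamma_1,\gamma_2)$ is the unique extension $\Gamma$ of $(f_1,f_2)$ which minimizes $N(\Gamma,h)$. This description is compatible with multiplication by $2\times2$ unitaries. So whenever $|a|^2+|b|^2=1$, the norm-preserving extension of $af_1+bf_2$ is $a\gamma_1+b\gamma_2$. Linearity follows.
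\end{proof}

\subsection{The General Case and Consequences}

\begin{proof}[Proof of Theorem \ref{ball}, (iii) $\Rightarrow$ (i)]
We may assume that $J\ne X$. Apply Proposition \ref{hyper} with $L=M_n(J)$ and $W=L+\C x$, for each $x\in M_n(X)\setminus L$. It follows that every $f\in M_n(J)^*$ has a unique norm-preserving extension $\tilde f\in M_n(X)^*$, that $\tilde f$ is linear in $f$, and that
\begin{equation}\label{K2}
|\tilde f(j)+H(x)|\le\|\tilde f+H\|\,\|[j;x]\|
\end{equation}
for $H\in M_n(J)^\perp$, $j\in M_n(J)$ and $x\in M_n(X)$. By Goldstine's theorem, \eqref{K2} remains true for $j\in M_n(J^{\perp\perp})$ and $x\in M_n(X^{**})$. Uniqueness shows that a functional supported on one matrix entry is extended within that entry. By linearity, all extensions are computed entry by entry.

The map $g\mapsto(g|_J)^{\sim}$ is a projection on $X^*$ with kernel $J^\perp$. Its adjoint $P$ is a projection onto $J^{\perp\perp}$. Let $j\in M_n(\operatorname{ran}P)$ and $x\in M_n(\ker P)$. Write $F\in M_n(X)^*$ as $\tilde f+H$, with $f=F|_{M_n(J)}$. Then $F(j\pm x)=\tilde f(j)\pm H(x)$, so \eqref{K2} gives $\|j\pm x\|\le\|[j;x]\|$. But
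\[
2\|[j;x]\|^2=\|[j+x\,;\,j-x]\|^2\le\|j+x\|^2+\|j-x\|^2 .
\]
Hence $\|j+x\|=\|[j;x]\|$, and $P$ is a left $M$-projection.
\end{proof}

The next result is the one-sided version of a theorem of Evans \cite{Evans}.

\begin{corollary}
A closed subspace $J$ of $X$ is a right $M$-summand if and only if Theorem \ref{ball}(ii) holds for arbitrary families of closed balls, with $r_i\ge\|[x-a_i;j_i-a_i]\|$.
\end{corollary}

\begin{proof}
If $P$ is a left $M$-projection onto $J$, then $Px$ lies in all the balls. Conversely, the condition makes $J$ a right $M$-ideal; let $P$ be as in the last proof. Given $x\in X$, use the centers $x+j$ for all $j\in J$. We get a $y\in J$ with $\|x-y+j\|^2\le\|x\|^2+\|j\|^2$ for every $j\in J$. If $f\in J^*$ has norm one, it follows that $t+|\tilde f(x-y)|\le(\|x\|^2+t^2)^{1/2}$ for all $t>0$. So $\tilde f(x-y)=0$, and therefore $Px=y$. Thus $P$ restricts to a left $M$-projection of $X$ onto $J$.
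\end{proof}

\begin{corollary}
A closed subspace $J$ of $X$ is a complete $M$-ideal if and only if each $M_n(J)$ has the classical restricted two-ball property in $M_n(X)$. That is, for contractions $x\in M_n(X)$ and $j\in M_n(J)$, and $\varepsilon>0$, some $y\in M_n(J)$ satisfies $\|x-y\pm j\|\le1+\varepsilon$.
\end{corollary}

\begin{proof}
Necessity is classical \cite[Theorem I.2.2]{HWW}. For the converse, $\max\{\|x\|,\|j\|\}$ is dominated by the norms of both the column and the row formed from $x$ and $j$. By Theorem \ref{ball} and its row version, $J$ is a right and a left $M$-ideal. Both of the associated projections are adjoint to $g\mapsto(g|_J)^\sim$, so they agree. By \cite[Lemma 7.1.1]{BZ}, this map is a complete $M$-projection.
\end{proof}

\textbf{Remark.} The case $n=1$ of Theorem \ref{ball}(iii) is not sufficient. In $X=R_2\cap C_2$ we have $\|[x;j]\|^2=\|x\|^2+\|j\|^2$, so every subspace $J$ passes this test, with $y$ the orthogonal projection of $x$ onto $J$. Yet $X$ has no nontrivial right $M$-ideals \cite[Theorem 4.3.1]{BZ}.

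\section{Column Vectors and Column Functionals}

\subsection{The Column Part of an Operator Space}

\begin{definition}
An element $e\in X$ is a \emph{column vector} if $\langle e,x\rangle\in\C1$ for all $x\in X$. The set of column vectors is denoted by $X_c$.
\end{definition}

By the universal property of $\T(X)$, it is equivalent that $\sigma(e)^*\sigma(X)\subset\C I_K$ for some complete isometry $\sigma:X\to B(K,H)$.

\begin{proposition}\label{col}
Let $X$ be an operator space.
\begin{enumerate}
\item[(i)] $X_c$ is a Hilbert column space, and is the range of a left $M$-projection $P$ which is central in $\Al(X)$. We write $X_0=\ker P$.
\item[(ii)] Every element of $\Al(X_0)$ extends by zero to an element of $\Al(X)$, and $(X_0)_c=0$.
\item[(iii)] $(X^{**})_c=X_c$. Every right $M$-ideal of $X_0$ is a right $M$-ideal of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The set $X_c$ is a closed subspace on which $\langle\cdot,\cdot\rangle$ is scalar valued, so it is a Hilbert column space. For $x\in X$, the Riesz representation theorem gives $Px\in X_c$ with $\langle e,x\rangle=\langle e,Px\rangle$ for all $e\in X_c$. The range and kernel of $P$ are orthogonal, so $P$ is a left $M$-projection. If $T\in\Al(X)$ and $e\in X_c$, then $\langle Te,x\rangle=\langle e,T^\star x\rangle$ is scalar. Thus $X_c$ is invariant under $\Al(X)$, and $P$ is central.

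(ii) Write a matrix over $X$ as $x=\sum_i\alpha_ie_i+x_0$. Here the sum is finite, the $e_i\in X_c$ are orthonormal, the $\alpha_i$ are scalar matrices, and $x_0$ is a matrix over $X_0$. With $\gamma=\sum_i\alpha_i^*\alpha_i$ we have $\langle x,x\rangle=\gamma\otimes1+\langle x_0,x_0\rangle$. Hence
\begin{equation}\label{absorb}
\|x\|<1\iff\|\gamma\|<1\ \text{ and }\ \|x_0(1-\gamma)^{-1/2}\|<1 .
\end{equation}
The right side involves only the matrix norms of $X_0$. So for \emph{any} complete isometry $\sigma_0:X_0\to B(K,H)$, the map
\[
X\to B\bigl(K,(X_c\otimes K)\oplus H\bigr):e+x_0\mapsto[e\otimes I_K\,;\,\sigma_0(x_0)]
\]
is a complete isometry. Take $\sigma_0$ to be the embedding in $\T(X_0)$. We see that adjointable maps on $X_0$ extend by zero, and that $(X_0)_c\subset X_c\cap X_0=0$.

(iii) If $\sigma$ exhibits $e\in X$ as a column vector of $X$, then $\sigma^{**}$ exhibits it as a column vector of $X^{**}$. Conversely, let $e\in(X^{**})_c$ have norm one, and put $\varphi=\langle e,\cdot\rangle$. Then $\varphi(\cdot)e$ is a left $M$-projection on $X^{**}$, so it is weak-* continuous. Thus $\varphi$ is a norm one element of $X^*$. Choose contractions $x_n\in X$ with $\varphi(x_n)\to1$. Since
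\[
\|x_n\|^2=|\varphi(x_n)|^2+\|x_n-\varphi(x_n)e\|^2,
\]
we have $x_n\to e$ in norm. So $e\in X$, and restricting the embedding of $X^{**}$ in its envelope shows that $e\in X_c$.

It follows that $P^{**}$ is the projection onto $(X^{**})_c$, and that $(X^{**})_0=X_0^{\perp\perp}$. The last assertion is now (ii) applied to $X^{**}$.
\end{proof}

\subsection{Column Functionals}

\begin{definition}
We call $\varphi\in X^*$ a \emph{contractive column functional} if
\begin{equation}\label{cf}
\|\varphi(x)^*\varphi(x)\otimes1+\langle w,w\rangle\|\le\|[x;w]\|^2
\end{equation}
for all matrices $x,w$ over $X$. Scalar multiples of these are \emph{column functionals}, and $E(X)$ denotes the set of all column functionals.
\end{definition}

Condition \eqref{cf} defines a convex balanced set, so $E(X)$ is a linear space. As in \eqref{absorb}, the left side of \eqref{cf} may be computed in any completely isometric representation $\sigma$ of $X$. Hence $\varphi\in E(X)$ whenever $\varphi(x)I=a\sigma(x)$ for a fixed operator $a$. In particular $\langle e,\cdot\rangle\in E(X)$ for $e\in X_c$, so $E(X)=0$ implies $X_c=0$.

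\begin{proposition}\label{exotic}
If $\varphi\in E(X)$, $x'\in X$ and $R\in\Ml(Y)$, then $T=(\varphi(\cdot)x')\otimes R$ is a left multiplier of $X\ot Y$.
\end{proposition}

\begin{proof}
Assume that $\varphi$ satisfies \eqref{cf}, that $\|x'\|\le1$, and that $R$ satisfies \eqref{BEZ}. Let $[z;w]=[x;v]\odot y$, with $\|[x;v]\|<1$ and $\|y\|\le1$. Put $\alpha=\varphi(x)$ and $\delta=(1-\alpha^*\alpha)^{1/2}$. Then $\|v\delta^{-1}\|\le1$ by \eqref{cf}, and
\[
\begin{bmatrix}Tz\\ w\end{bmatrix}=\begin{bmatrix}x'I&0\\0&v\delta^{-1}\end{bmatrix}\odot\begin{bmatrix}R(\alpha y)\\ \delta y\end{bmatrix}.
\]
The last factor has norm at most $\|[\alpha y;\delta y]\|=\|y\|$. So $T$ satisfies \eqref{BEZ}.
\end{proof}

\begin{corollary}\label{none}
We have $E(X)=0$ if $\Mr(X)\ne\C\,\Id$, and also if $X$ is a unital operator space or an approximately unital operator algebra with $\dim X\ge2$.
\end{corollary}

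\begin{proof}
Let $0\neq\varphi\in E(X)$. Taking $Y=\C$ above, $\varphi(\cdot)x'$ is a left multiplier for each $x'\in X$. A right multiplier commutes with all of these maps, and so is scalar. This also settles the case of operator algebras, which act faithfully on themselves by right multipliers. If $X$ is unital, then each left multiplier has the form $x\mapsto T(1)x$ in the $C^*$-envelope. So $\varphi(x)1=\varphi(1)x$ for all $x$, which forces $\dim X=1$.
\end{proof}

\section{Haagerup Tensor Product}

Throughout this section $X$ and $Y$ are nonzero, and $Z=X\ot Y$.

\subsection{Slices and a Test Matrix}

Let $(V,\hat Z)$ be either $(X,Z)$ or $(X^{**},Z^{**})$. For $y\in Y$ and $\psi\in Y^*$ we have maps $v\mapsto v\otimes y$ from $V$ to $\hat Z$, and $\pi_\psi=\Id\otimes\psi$ from $\hat Z$ to $V$. In the second case these are defined as second adjoints. For a bounded map $T$ on $\hat Z$, define its \emph{slices} by
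\[
T[y,\psi]v=\pi_\psi T(v\otimes y).
\]
Such slices appear in the proof of \cite[Theorem 5.8.3]{BZ}. If $(y,\psi)$ is normalized, then $T\mapsto T[y,\psi]$ is a compression in the sense of Subsection \ref{mult}. So it preserves left multipliers and selfadjoint adjointable maps. Our method is to compare two such slices.

Fix normalized pairs $(y_1,\psi_1)$ and $(y_2,\psi_2)$, and set
\[
S_T=\tfrac12\bigl(T[y_1,\psi_1]+T[y_2,\psi_2]\bigr),\qquad D_T=\tfrac12\bigl(T[y_1,\psi_1]-T[y_2,\psi_2]\bigr).
\]
Note that $S_{\Id}=\Id$ and $D_{\Id}=0$. For $a\in M_{m,k}(V)$, let
\[
a^{\pm}=2^{-1/2}\,[\,a\otimes y_1\quad\pm a\otimes y_2\,]\in M_{m,2k}(\hat Z).
\]

\begin{lemma}\label{test}
\begin{enumerate}
\item[(i)] $\|[a^+;b^-]\|\le\max\{\|a\|,\|b\|\}$ for all matrices $a,b$ over $V$ with $k$ columns.
\item[(ii)] Let $\sigma:V\to B(K,H)$ be completely contractive, let $f\in V^*$ be contractive, and let $\zeta\in K^k$ be a unit vector. There are a complete contraction $u:\hat Z\to B(K\oplus K,H\oplus K)$ and a unit vector $\xi\in(K\oplus K)^{2k}$ such that, for all $T$ and $a$,
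\begin{align*}
\sqrt2\,u(Ta^+)\xi&=\bigl(\sigma(S_Ta)\zeta,\ f(D_Ta)\zeta\bigr),\\
\sqrt2\,u(Ta^-)\xi&=\bigl(\sigma(D_Ta)\zeta,\ f(S_Ta)\zeta\bigr).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $V=X$, then
\[
\begin{bmatrix}a^+\\ b^-\end{bmatrix}=\left(\begin{bmatrix}a&0\\0&b\end{bmatrix}\frac1{\sqrt2}\begin{bmatrix}I_k&I_k\\ I_k&-I_k\end{bmatrix}\right)\odot\begin{bmatrix}y_1I_k&0\\0&y_2I_k\end{bmatrix}.
\]
The other case follows by taking second adjoints.

(ii) Let $p_1$ and $p_2$ be the projections of $K\oplus K$ onto the subspaces $\{(\eta,\eta)\}$ and $\{(\eta,-\eta)\}$. Define
\[
u(z)=\sum_{i=1}^2\bigl(\sigma(\pi_{\psi_i}z)\oplus f(\pi_{\psi_i}z)I_K\bigr)p_i .
\]
The map $z\mapsto(\pi_{\psi_1}z,\pi_{\psi_2}z)$ is a complete contraction into $V\ot\ell^\infty_2$. In the bidual case this uses $(X\ot\ell_2^\infty)^{**}=X^{**}\ot\ell^\infty_2$. We get $u$ by following it with the product of $\sigma\oplus fI_K$ and a $*$-representation of $\ell^\infty_2$. So $u$ is completely contractive.

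Put $\xi=(\xi_1,\xi_2)$, where $\xi_1=\frac12(\zeta,\zeta)$ and $\xi_2=\frac12(\zeta,-\zeta)$. Since $\xi_i$ is fixed by $p_i$,
\[
\sqrt2\,u(Ta^\pm)\xi=(\sigma\oplus fI_K)(T[y_1,\psi_1]a)\,\xi_1\pm(\sigma\oplus fI_K)(T[y_2,\psi_2]a)\,\xi_2 .
\]
This gives both formulas.
\end{proof}

\subsection{Left Multipliers}

\begin{theorem}\label{Ml}
Let $X$ and $Y$ be nonzero operator spaces.
\begin{enumerate}
\item[(i)] For each $T\in\Ml(X\ot Y)$ there is an $S\in\Ml(X)$ such that $T(x\otimes y)=Sx\otimes y$ whenever $y\in Y$ and $x$ is annihilated by $E(X)$.
\item[(ii)] $\Ml(X\ot Y)=\Ml(X)\otimes\Id_Y$ if and only if $E(X)=0$ or $\Ml(Y)=\C\,\Id_Y$.
\item[(iii)] If $X$ is finite-dimensional, then
\[
\Ml(X\ot Y)=\Ml(X)\otimes\Id_Y+\bigl(X\otimes E(X)\bigr)\otimes\Ml(Y),
\]
where $x'\otimes\varphi$ stands for the map $\varphi(\cdot)x'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may assume that $T$ satisfies \eqref{BEZ}. Let $(x',f)$ be a normalized pair for $X$. We claim that $f\circ D_T$ satisfies \eqref{cf}. Let $x,w$ have $k$ columns, with $\|[x;w]\|\le1$, and put $b=x'I_k$. By \eqref{BEZ} and Lemma \ref{test}(i),
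\[
\|[Tx^+;w^+;b^-]\|\le\|[x^+;w^+;b^-]\|\le1 .
\]
Apply Lemma \ref{test}(ii), with $\sigma$ a complete isometry. For every unit vector $\zeta$ we get
\[
\|\sigma(S_Tx)\zeta\|^2+\|f(D_Tx)\zeta\|^2+\|\sigma(w)\zeta\|^2+1\le2 .
\]
Dropping the first term proves the claim.

Now let $x$ be annihilated by $E(X)$. Then $f(D_Tx)=0$ for every norm-attaining $f$, so $D_Tx=0$. Thus $T[y,\psi]x$ is the same for all normalized pairs $(y,\psi)$. Let $S=T[y_1,\psi_1]$. By Lemma \ref{num}, $T[y,\psi]x=\psi(y)Sx$ for all $y$ and $\psi$. Hence $T(x\otimes y)=Sx\otimes y$.

(ii) If $E(X)=0$, use (i). In general, for a normalized pair $(x,f)$ for $X$, the map
\[
T_{x,f}:y\mapsto(f\otimes\Id)T(x\otimes y)
\]
is a compression of $T$, and so lies in $\Ml(Y)$. If $\Ml(Y)$ is trivial, then $T_{x,f}=f(Sx)\Id_Y$, with $S$ as above. By Lemma \ref{num} this holds for all $x$ and $f$, so $T=S\otimes\Id_Y$. Conversely, if $E(X)\neq0$ and $\Ml(Y)$ is nontrivial, then Proposition \ref{exotic} supplies a left multiplier which is not of this form.

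(iii) One inclusion is Proposition \ref{exotic}. For the other, by (i) we may assume that $T$ vanishes on $x\otimes y$ whenever $x$ is annihilated by $E(X)$. Then $T=\sum_{i,l}(\varphi_i(\cdot)b_l)\otimes R_{li}$, where $(\varphi_i)$ and $(b_l)$ are bases of $E(X)$ and $X$, and each $R_{li}$ has the form $T_{x,f}$. Normalized pairs span $X\otimes X^*$ by Lemma \ref{num}, so $R_{li}\in\Ml(Y)$.
\end{proof}

\subsection{Adjointable Multipliers}

For selfadjoint $T$, the test matrix gives an identity in place of an inequality, and the conclusion is stronger.

\begin{lemma}\label{range}
If $T\in\Al(\hat Z)_{sa}$, then $D_T(V)\subset V_c$.
\end{lemma}

\begin{proof}
Write $D=D_T\in\Al(V)_{sa}$. Let $\sigma:\T(V)\to B(K,H)$ come from the universal representation of the linking algebra. Then every matrix over $\sigma(V)$ attains its norm. Fix $v\in V$ with $Dv\neq0$, and put $x'=Dv/\|Dv\|$. Choose $f$ so that $(x',f)$ is normalized, and let $t=\sigma(x')^*\sigma(x')$. We will show that $t=1$.

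Let $w\in M_{m,k}(V)$ and $\varepsilon>0$. Put $a=[\varepsilon vI_k;w]$ and $c=\|a\|$, and choose a unit vector $\zeta\in K^k$ with $\|\sigma(a)\zeta\|=c$. Consider
\[
z=[z_1;z_2;z_3]=\bigl[\,c^{-1}\varepsilon(vI_k)^+\,;\ c^{-1}w^+\,;\ (x'I_k)^-\,\bigr].
\]
By Lemma \ref{test}, $\|z\|\le1$ and $\|u(z)\xi\|=1$. So $F=(u(\cdot)\xi\mid u(z)\xi)$ is a contractive functional with $F(z)=1$. Here $(\cdot\mid\cdot)$ is the Hilbert space inner product.

Let $\theta$ be a selfadjoint scalar matrix acting on the $N=2k+m$ rows of $z$. Then $\theta\otimes T$ is selfadjoint in $\Al(C_N(\hat Z))$, so it generates a group of isometries of $M_{N,2k}(\hat Z)$. Differentiating shows that $F((\theta\otimes T)z)$ is real. Take $\theta$ with blocks $\lambda I_k$ and $\bar\lambda I_k$ in positions $(3,1)$ and $(1,3)$, and zeros elsewhere. Since $\lambda\in\C$ is arbitrary,
\[
\bigl(u(Tz_1)\xi\mid u(z_3)\xi\bigr)=\bigl(u(z_1)\xi\mid u(Tz_3)\xi\bigr).
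\]
By Lemma \ref{test}(ii), with operators acting on each coordinate of $\zeta$, this says that
\[
f(Dv)=\bigl(\sigma(v)\zeta\mid\sigma(Dx')\zeta\bigr)=\bigl(\sigma(Dv)\zeta\mid\sigma(x')\zeta\bigr).
\]
That is, $\|\sigma(x')\zeta\|=1$, and so $t\zeta=\zeta$. Consequently
\[
\|\sigma(w)(tI_k)\|^2\ge\|\sigma(w)\zeta\|^2\ge c^2-\varepsilon^2\|v\|^2\ge\|w\|^2-\varepsilon^2\|v\|^2 .
\]

Since $\varepsilon$ and $w$ were arbitrary, right multiplication by $t$ is completely isometric on $\sigma(V)$. By essentiality it is isometric on $\sigma(\T(V))$. If $b\in\sigma(\T(V))$ and $g\in C[0,1]$ vanishes near $1$, then $\|bg(t)\|=\|bg(t)t^n\|\to0$. Hence $b(1-t)=0$ for all such $b$, and $t=1$.

We have shown that $\langle Dv,Dv\rangle$ is scalar for every $v\in V$. By polarization, $\langle D^2v,x\rangle=\langle Dv,Dx\rangle$ is scalar for all $v$ and $x$. So $D^2(V)\subset V_c$. Finally, $D$ is the norm limit of $D^3(D^2+1/n)^{-1}$, and $V_c$ is closed.
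\end{proof}

Let $P$ be the projection of $X$ onto $X_c$, and let $\hat P=P\otimes\Id_Y\in\Al(Z)$. For a matrix $z$ over $Z$ we write $z_c=\hat Pz$ and $z_0=z-z_c$. The next formula lets us work inside $X_c\ot Y$.

\begin{lemma}\label{norm}
Let $e\in X_c$ be a unit vector, and suppose that the entries of $z_0$ lie in the algebraic tensor product $X_0\otimes Y$. Then
\[
\|z\|=\inf\bigl\{\|[z_c\,;\,e\otimes y]\|:z_0=x\odot y\bigr\},
\]
where $x$ runs over contractive matrices over $X_0$, and $y$ over matrices over $Y$.
\end{lemma}

\begin{proof}
Both sides are continuous in $z_c$. So we may assume that $z_c=\sum_{i=1}^de_i\otimes y_i$, with $e_i\in X_c$ orthonormal and $y_i$ matrices over $Y$. If $z_0=x\odot y$ as in the statement, then
\[
z=[\,e_1I\ \cdots\ e_dI\ \ x\,]\odot[y_1;\dots;y_d;y].
\]
The first factor is a contraction, since its blocks are mutually orthogonal. The second has the same norm as $[z_c;e\otimes y]$. This proves one inequality.

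Conversely, let $z=x'\odot y'$ with $\|x'\|<1$ and $\|y'\|\le1$. Write $x'=\sum_i\alpha_ie'_i+x_0'$ as in \eqref{absorb}, and put $\delta=(1-\sum_i\alpha_i^*\alpha_i)^{1/2}$. Then $x=x_0'\delta^{-1}$ is a contraction, $z_0=x\odot\delta y'$, and
\[
\|[z_c;e\otimes\delta y']\|=\|[\alpha_1y';\alpha_2y';\dots;\delta y']\|=\|y'\|\le1.\qedhere
\]
\end{proof}

\begin{theorem}\label{Al}
For all nonzero operator spaces $X$ and $Y$,
\[
\Al(X\ot Y)=\Al(X_c\ot Y)\oplus\bigl(\Al(X_0)\otimes\Id_Y\bigr).
\]
In particular, $\Al(X\ot Y)=\Al(X)\otimes\Id_Y$ if and only if $X_c=0$ or $\Al(Y)=\C\,\Id_Y$.
\end{theorem}

\begin{proof}
Let $T\in\Al(Z)_{sa}$. For normalized pairs, $T[y,\psi]$ lies in $\Al(X)_{sa}$ and so commutes with $P$. By Lemma \ref{range}, $S_0=(\Id-P)T[y,\psi]$ does not depend on the normalized pair. Lemma \ref{num} now shows that, for all $y$ and $\psi$, the slice $T[y,\psi]$ commutes with $P$ and $(\Id-P)T[y,\psi]=\psi(y)S_0$. Thus $T$ commutes with $\hat P$, and $(\Id-\hat P)T=S_0\otimes\Id_Y$. The restrictions of $T$ to $X_c\ot Y$ and of $S_0$ to $X_0$ are compressions, so they are selfadjoint and adjointable. This gives one inclusion.

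For the other, $\Al(X_0)\otimes\Id_Y\subset\Al(Z)$ by Proposition \ref{col}(ii). Suppose that $X_c\neq0$. For a unitary $U\in\Al(X_c\ot Y)$, put $\tilde U=U\hat P+\Id-\hat P$. Apply Lemma \ref{norm} to $[z;w]$ and to $[\tilde Uz;w]$. Since $U$ satisfies \eqref{BEZ}, so does $\tilde U$. The same is true of its inverse, so $\tilde U$ is a unitary in $\Al(Z)$. Hence $U\hat P=\tilde U\hat P\in\Al(Z)$. Unitaries span $\Al(X_c\ot Y)$, so the formula is proved.

If $X_c=0$, the formula reduces to $\Al(Z)=\Al(X)\otimes\Id_Y$. If $\Al(Y)$ is trivial, the proof of Theorem \ref{Ml}(ii), applied to selfadjoint $T$, gives the same equality. Otherwise, let a nonscalar $R\in\Al(Y)$ act on one coordinate of $X_c\ot Y=C_I(Y)$, with zero on the others. This gives an element of $\Al(Z)$ outside $\Al(X)\otimes\Id_Y$.
\end{proof}

\subsection{Right $M$-Ideals}

The slice maps need not separate the points of $Z^{**}$. They do, however, determine selfadjoint multipliers.

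\begin{lemma}\label{sing}
If $A\in\Al(Z^{**})_{sa}$, and $A[y,\psi]=0$ for all $y\in Y$ and $\psi\in Y^*$, then $A=0$.
\end{lemma}

\begin{proof}
Since $A$ is weak-* continuous, by Lemma \ref{num} it is enough to prove that $g(Az)=0$ for each normalized pair $(z,g)$ for $Z$. Write $g(x\otimes y)=\alpha(x)\beta(y)$, with complete contractions $\alpha:X\to B(H,\C)$ and $\beta:Y\to B(\C,H)$. Given $\delta>0$, choose a finite sum $z'=\sum_ix_i\otimes y_i$ with $\|z'\|\le1$ and $\|z-z'\|<\delta$. Let $p$ be the projection onto the span of the vectors $\beta(y_i)$. For $|\lambda|\le1$, define
\[
g_\lambda(x\otimes y)=\alpha(x)\bigl(p+\lambda(1-p)\bigr)\beta(y).
\]
Then $\|g_\lambda\|\le1$ and $g_\lambda(z')=g(z')$. The functional $g_0$ lies in the algebraic tensor product $X^*\otimes Y^*$, so $g_0(Az')=0$ by hypothesis. Hence $g_\lambda(Az')=\lambda g(Az')$.

Choose $\lambda$ with $i\lambda g(Az')=|g(Az')|$. For $t>0$,
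\[
1\ge\operatorname{Re}g_\lambda(e^{itA}z')\ge1-\delta+t\,|g(Az')|-\tfrac12t^2\|A\|^2 .
\]
Letting $\delta\to0$ gives $|g(Az)|\le\frac12t\|A\|^2$. Now let $t\to0$.
\end{proof}

\begin{theorem}\label{ideals}
For all nonzero operator spaces $X$ and $Y$, the right $M$-ideals of $X\ot Y$ are exactly the subspaces
\[
J_c\oplus(J_0\ot Y),
\]
where $J_c$ is a right $M$-ideal of $X_c\ot Y$ and $J_0$ is a right $M$-ideal of $X_0$.
\end{theorem}

\begin{proof}
Let $J$ be a right $M$-ideal of $Z$, with projection $Q\in\Al(Z^{**})$. For normalized pairs, $Q[y,\psi]$ commutes with the central projection $P^{**}$ of $\Al(X^{**})$. By Lemma \ref{num}, all slices of $i(Q\hat P^{**}-\hat P^{**}Q)$ vanish. So $Q$ commutes with $\hat P^{**}$, by Lemma \ref{sing}.

It follows that $\hat P$ leaves $J=Z\cap\operatorname{ran}Q$ invariant. The subspaces $\hat PJ$ and $(\Id-\hat P)J$ are right $M$-ideals of $Z$, with projections $Q\hat P^{**}$ and $Q(\Id-\hat P^{**})$. They are therefore right $M$-ideals of $X_c\ot Y$ and $X_0\ot Y$. It remains to identify the second one. Since $(X_0)_c=0$, we may assume for this purpose that $X_c=0$.

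In that case $(X^{**})_c=0$ by Proposition \ref{col}(iii). Lemmas \ref{range} and \ref{num} give an $S\in\Al(X^{**})_{sa}$ with $Q[y,\psi]=\psi(y)S$ for all $y$ and $\psi$. Thus
\[
\pi_\psi Qz=S\pi_\psi z\qquad(z\in Z,\ \psi\in Y^*).
\]
Let $J_0\subset X$ be the closed span of all the spaces $\pi_\psi(J)$. The last equation shows that $S$ fixes $J_0$ pointwise and maps $X$ into $J_0^{\perp\perp}$. By weak-* continuity, $S$ is a projection onto $J_0^{\perp\perp}$. So $J_0$ is a right $M$-ideal of $X$.

Consequently $J_0\ot Y$ is a right $M$-ideal of $Z$, with projection $Q'$, say. Running the same argument for $J_0\ot Y$ produces the same space $J_0$, and hence the same projection $S$. Thus $Q$ and $Q'$ have the same slices. By Lemma \ref{sing} they are equal, and $J=J_0\ot Y$.

Conversely, let $J_c$ and $J_0$ be as in the statement. By Proposition \ref{col}(iii), $J_0$ is a right $M$-ideal of $X$, so $J_0\ot Y$ is a right $M$-ideal of $Z$. The sum is closed, so it suffices to show that $J_c$ is a right $M$-ideal of $Z$. We may assume that $X_c\ne0$, and we check Theorem \ref{ball}(iii).

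Let $z\in M_n(Z)$ and $j\in M_n(J_c)$ satisfy $\|[z;j]\|<1$. By density we may assume that $z_0$ has entries in $X_0\otimes Y$. Lemma \ref{norm}, applied to $[z;j]$, gives a factorization $z_0=x\odot y$ with $\|x\|\le1$ and $\|[z_c;j;e\otimes y]\|<1$. Let $Q_c$ be the left $M$-projection of $(X_c\ot Y)^{**}$ onto $J_c^{\perp\perp}$. Multiplying on the left by the contraction
\[
\begin{bmatrix}\Id-Q_c&\pm Q_c&0\\0&0&\Id\end{bmatrix}
\]
gives $\|[z_c-Q_cz_c\pm j\,;\,e\otimes y]\|<1$. By Lemma \ref{dist}, some $v\in M_n(J_c)$ satisfies $\|[z_c-v\pm j\,;\,e\otimes y]\|<1$ for both signs. Lemma \ref{norm} now gives $\|z-v\pm j\|<1$.
\end{proof}

\subsection{Consequences and an Example}

Combining the three theorems with Corollary \ref{none} gives the following. No hypothesis is placed on the second factor, or on any diagonal.

\begin{corollary}
Let $X$ be a unital operator space or an approximately unital operator algebra, with $\dim X\ge2$, or any operator space with a nonscalar right multiplier. Then for every nonzero operator space $Y$,
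\[
\Ml(X\ot Y)\cong\Ml(X)\quad\text{and}\quad\Al(X\ot Y)\cong\Al(X)
\]
completely isometrically, and $J\mapsto J\ot Y$ is a bijection between the right $M$-ideals of $X$ and those of $X\ot Y$.
\end{corollary}

Since $(X\ot Y)^{\mathrm{op}}=Y^{\mathrm{op}}\ot X^{\mathrm{op}}$, all of these results have other-handed versions. We obtain a nonselfadjoint form of \cite[Corollary 5.8.4]{BZ}.

\begin{corollary}
For any unital operator algebras $\mathcal A$ and $\mathcal B$, there is an operator space $Z$ with $\Ml(Z)\cong\mathcal A$ and $\Mr(Z)\cong\mathcal B$ completely isometrically.
\end{corollary}

\begin{proof}
Take $Z=X\ot Y$. Here $X=\mathcal A$, unless $\mathcal A=\C$, in which case $X=R_2$. Similarly $Y=\mathcal B$, unless $\mathcal B=\C$, in which case $Y=C_2$.
\end{proof}

\begin{example}
The conditions $X_c=0$ and $E(X)=0$ are different. Let $G=\operatorname{diag}(2,\frac12)$, and let $X=\{(c,Gc):c\in C_2\}\subset C_2\oplus^\infty C_2$. The ternary ring generated by $X$ is $C_2\oplus^\infty C_2$. Neither of its nontrivial quotients is isometric on $X$, so it is the ternary envelope. The inner product is $(c^*c',c^*G^2c')$, and hence $X_c=0$.

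On the other hand, for any functional $\varphi$, left multiplication by $(\varphi,\varphi G^{-1})$ takes $(c,Gc)$ to $\varphi(c)1$. So $E(X)=X^*$. For every nonzero $Y$ we conclude that
\[
\Al(X\ot Y)\cong\Al(X),\qquad\text{while}\qquad\Ml(X\ot Y)=B(X)\otimes\Ml(Y).
\]
In particular $\Ml(X)=B(X)$ as sets, although $X$ is not a Hilbert column space. This gives a negative answer to the question raised after \cite[Theorem 4.3.2]{BZ}.
\end{example}

\section{Future Directions}

Theorems \ref{Al} and \ref{ideals} have no exceptional cases. Theorem \ref{Ml} decides in all cases whether $X\ot Y$ has new left multipliers. When it does, however, we have a formula for them only if $X$ is finite-dimensional. We expect that in general they are suitable infinite sums of the maps in Proposition \ref{exotic}, but we have not proved this. It would also be interesting to know whether the symmetric condition in Theorem \ref{ball}(iii) needs to be checked only for matrices up to some fixed size when $X$ belongs to a natural class, such as the subspaces of a given matrix algebra.

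\appendix
\section{Two Facts from Banach Space Theory}

\subsection{Numerical Ranges}

The first fact is a form of the Bohnenblust--Karlin theorem; compare \cite{BD}.

\begin{lemma}\label{num}
Let $Y$ be a complex Banach space. A bounded bilinear map $B$ on $Y\times Y^*$ which vanishes on all normalized pairs is zero.
\end{lemma}

\begin{proof}
Composing with functionals, we may assume that $B$ is scalar valued. Define $R$ on $Y^*$ by $(R\psi)(y)=B(y,\psi)$. If $\psi$ attains its norm, then evaluation at a norming vector shows that $\|(\Id+\lambda R)\psi\|\ge\|\psi\|$ for all $\lambda\in\C$. By the Bishop--Phelps theorem this holds for every $\psi$. So the set of $\lambda$ for which $\Id+\lambda R$ is invertible is open and closed, and it contains $0$. Thus $(\Id+\lambda R)^{-1}$ is entire and bounded by $1$. Liouville's theorem gives $R=0$.
\end{proof}

\subsection{Distances in the Bidual}

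\begin{lemma}\label{dist}
Let $L$ be a closed subspace of a Banach space $W$, and let $a_1,\dots,a_k\in W$. If some $y\in L^{\perp\perp}$ satisfies $\|y-a_i\|<r_i$ for all $i$, then so does some $y\in L$.
\end{lemma}

\begin{proof}
Work in the $\ell^\infty$ sum of $k$ copies of $W$. By the Hahn--Banach theorem, the distance from $(a_i/r_i)_i$ to the subspace $\{(y/r_i)_i:y\in L\}$ equals its distance to the double annihilator of that subspace. The latter distance is less than $1$.
\end{proof}

\end{document}
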